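\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{covproblem}{Covariogram problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\GG}{\mathbf{GC}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Retrieving Planar Convex Bodies from Restricted Covariograms\\ by Iterating Inscribed Parallelograms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The covariogram $g_K$ of a planar convex body $K$ records the areas of the intersections of $K$ with its translates. Averkov and Bianchi proved that a $\Ccal^2_+$ body is determined, up to translations and reflections, by the values of $g_K$ near the origin, or near the boundary of its support, together with the values near two points for each local symmetry of $K$. We give a short, self-contained proof. Its main step is an iteration in which a diagonal of one inscribed parallelogram becomes a side of the next. Curvature plays no role, and so the result extends to all strictly convex $\Ccal^1$ bodies.

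\medskip\noindent
\emph{Mathematics Subject Classification:} 52A10, 52A22, 52A38, 60D05.

\smallskip\noindent
\emph{Key words and phrases:} convex body, covariogram, geometric tomography, inscribed parallelogram, local symmetry.
\end{abstract}

\section{Introduction}

For a convex body $K$ in $\E^d$, the function
\[
g_K(x):=V(K\cap(K+x)),\qquad x\in\E^d,
\]
with $V$ standing for volume, is called the \emph{covariogram} of $K$. It is positive exactly in the interior of the \emph{difference body} $DK:=K+(-K)$. All translates of $K$ and all its \emph{reflections} (always in a point) have the same covariogram. Matheron \cite{M75,M86} introduced this function and raised the converse question.

\begin{covproblem}
If two convex bodies have the same covariogram, is one of them a translate or a reflection of the other?
\end{covproblem}

For $d=2$ the answer is positive. This was shown by Nagel \cite{N} for polygons, by Bianchi, Segala and Vol\v{c}i\v{c} \cite{BSV} for $\Ccal^2_+$ bodies (those with a $\Ccal^2$ boundary of positive curvature), by Bianchi \cite{B05} for bodies that are not strictly convex or not $\Ccal^1$, and by Averkov and Bianchi \cite{AB09} for the remaining bodies. There are counterexamples for $d\ge4$ \cite{B05}, and a recent preprint \cite{LLSY} gives a positive answer for $d=3$. The survey \cite{B23} describes the connections with stereology, probability and crystallography.

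The purpose of this paper is to give a simple proof of the main theorem of Averkov and Bianchi \cite{AB07}, according to which a small part of the covariogram suffices in the plane. We use their terminology. For convex bodies $K$, $H$ and a set $X$, consider the following condition.
\begin{description}
\item[$\GG(X)$] The functions $g_K$ and $g_H$ agree on an open set containing $X$.
\end{description}

Let $K$ be planar. Consider the pairs of closed arcs of $\bd K$ which have non-empty, disjoint relative interiors and are exchanged by a reflection. The pairs that are maximal under inclusion are the \emph{local symmetries} of $K$. If $A^+,A^-$ is a local symmetry with centre $c$, then $2(A^+-c)$ and $2(A^--c)$ are opposite arcs of $\bd DK$. For each arc of $\bd DK$ obtained in this way, take the midpoint of its two endpoints, and let $X_0$ be the set of all these midpoints.

\begin{theorem}\label{main}
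Let $K$ and $H$ be planar convex bodies, with $K$ strictly convex and $\Ccal^1$ regular. Let $X=X_0\cup\bd DK$ or $X=X_0\cup\{o\}$. If $\GG(X)$ holds, then $H$ is a translate or a reflection of $K$.
\end{theorem}

For $K\in\Ccal^2_+$ this is \cite[Theorem~1]{AB07}. We record two special cases.

\begin{corollary}\label{cor}
Let $K$ and $H$ be planar convex bodies, with $K$ strictly convex and $\Ccal^1$ regular. Each of the following conditions implies that $H$ is a translate or a reflection of $K$.
\begin{enumerate}[I.]
\item $K$ has no local symmetries, and $\GG(\{o\})$ or $\GG(\bd DK)$ holds.
\item $g_K=g_H$.
\end{enumerate}
\end{corollary}

It is asked in \cite{AB07} whether Part~I holds for all strictly convex $K$. Thus the answer is positive when $K$ has no corners; we do not treat the case with corners. Part~II is the case of the covariogram problem settled in \cite{AB09}. The proof there uses the Hessian of $g_K$ and an extension theorem from \cite{B05}, and neither is needed here.

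The proof in \cite{AB07} has three stages. First, $H$ is shown to be $\Ccal^2_+$, by arguments from \cite[Proposition~5.1]{BSV} and \cite[Lemma~6.2]{B05}. Second, the unordered pairs of curvatures at antipodal points are recovered from the asymptotics of $g_K$ \cite[Lemma~2.1]{BSV}, which yields a common boundary arc of $K$ and $H$. Third, this arc is extended by the ``capturing'' technique of \cite{BSV}.

We replace the first two stages by one observation, which to our knowledge is new. The data determine certain parallelograms inscribed in $K$, each up to its own translation. If a diagonal of one of them is a side of another, their relative position is also determined, up to a sign, and reflecting the body reverses this sign. We keep one vertex fixed and pass from side to diagonal repeatedly. The resulting parallelograms collapse onto a chord which does not depend on the initial parallelogram. Hence the unknown translations are all equal, and we obtain a common arc.

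The other ingredients are adapted from earlier work, and we prove them all. The link between $\nabla g_K$ and inscribed parallelograms is due to Matheron \cite{M86}. The passage from $o$ to $\bd DK$, the treatment of symmetric arcs and the use of $X_0$ come from \cite{AB07}. The scheme of extending a maximal common arc comes from \cite{BSV}. Inscribed parallelograms with a common vertex or a common diagonal appear in \cite{AB09}.

Section~2 fixes the notation. Section~3 restates $\GG(X)$ in terms of parallelograms, and Section~4 contains the proof of Theorem~\ref{main}.

\section{Background from planar convex geometry}

We write $o$ for the origin and put $u(t):=(\cos t,\sin t)$. Let $L$ be a strictly convex planar body, possibly with corners. Let $z_L(t)$ be its boundary point with outward normal $u(t)$, and let $h_L(t):=\sprod{z_L(t)}{u(t)}$. Then $z_L$ is continuous and $z_L=h_Lu+h_L'u'$; see \cite[Section~1.7]{S}. If $L$ is also $\Ccal^1$, then $z_L$ is a homeomorphism from $\mathbb{R}/2\pi\mathbb{Z}$ onto $\bd L$. Faces add under Minkowski addition. Hence a body is strictly convex if and only if its difference body is, and $z_{DL}(t)=z_L(t)-z_L(t+\pi)$.

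Put
\[
m_L(t):=\tfrac12\bigl(z_L(t)+z_L(t+\pi)\bigr),\qquad
f_L(t):=\tfrac12\bigl(h_L(t)-h_L(t+\pi)\bigr).
\]
The curve $m_L$, known as the \emph{middle hedgehog} of $L$, has period $\pi$, while $f_L(t+\pi)=-f_L(t)$. We have
\begin{align}
z_L&=m_L+\tfrac12z_{DL},\label{zm}\\
m_L&=f_Lu+f_L'u'.\label{mf}
\end{align}

Let $K$ be strictly convex and $\Ccal^1$, let $DL=DK$, and let $I$ be an open interval. Then
\begin{equation}\label{arc}
z_K(I)\subseteq\bd L\quad\Longrightarrow\quad m_L=m_K\ \text{ on } I.
\end{equation}
Indeed, the open arc $z_K(I)$ is relatively open in $\bd L$. For $t\in I$ the function $\sprod{\cdot}{u(t)}$ therefore has a strict local maximum on $\bd L$ at $z_K(t)$. By convexity $z_L(t)=z_K(t)$, and \eqref{zm} applies.

Taking $L=2c-K$, we see that the reflection in $c$ of an arc $z_K([a,b])$, $a<b$, lies in $\bd K$ if and only if $m_K=c$ on $[a,b]$. Suppose that $m_K$ is not constant, and that $[a,b]$ is a maximal interval on which it is constant. Then $b-a<\pi$, and if $a<b$ the arcs $z_K([a,b])$ and $z_K([a+\pi,b+\pi])$ form a local symmetry. So, whether $a<b$ or $a=b$,
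\begin{equation}\label{X0}
\pm\tfrac12\bigl(z_{DK}(a)+z_{DK}(b)\bigr)\in X_0\cup\bd DK.
\end{equation}

A \emph{chord of $L$ with vector $x\ne o$} is a segment $[p,p+x]$ with both endpoints in $\bd L$. As a line parallel to $x$ moves across $L$, the length of its intersection with $L$ is a continuous, strictly concave function that vanishes at both ends. Its maximum is the radius of $DL$ in direction $x$. Thus for $x\in\interior DL\setminus\{o\}$ there are exactly two chords with vector $x$, one on each side of the longest parallel chord. They span the only inscribed parallelogram with side vector $x$, which we call $P_L(x)$. For $x=z_{DL}(t)$ the two chords merge into one, namely $[z_L(t+\pi),z_L(t)]$. By uniqueness and compactness, both chords depend continuously on $x\in DL\setminus\{o\}$.

We write the midpoints of the chords with vector $x$ as
\begin{equation}\label{mid}
c_L(x)\pm\tfrac12y_L(x),\qquad\text{where }\det(x,y_L(x))\ge0.
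\end{equation}
Thus $c_L(x)$ is the centre of $P_L(x)$ and $y_L(x)$ is its other side vector. Both functions are continuous on $DL\setminus\{o\}$, and $y_L$ vanishes exactly on $\bd DL$. Moreover, $c_{-L}=-c_L$ and $y_{-L}=y_L$.

\section{Relationship between covariogram data and inscribed parallelograms}

From now on $K$, $H$ and $X$ satisfy the hypotheses of Theorem~\ref{main}. The covariogram enters only through the following lemma, which combines Matheron's derivative formulas with the exchange of sides used in \cite[Section~3]{AB07}.

\begin{lemma}\label{data}
We have $DK=DH$, and so $H$ is strictly convex. There is an open set $U\supseteq X_0\cup\bd DK$ such that $P_H(x)$ is a translate of $P_K(x)$ for every $x\in U\cap\interior DK\setminus\{o\}$.
\end{lemma}

\begin{proof}
If $\bd DK\subseteq X$, comparing the sets where $g_K$ and $g_H$ are positive gives $\bd DK\subseteq\bd DH$, and hence $DK=DH$. Suppose that $o\in X$. For a convex body $L$, a unit vector $e$ and $\eps>0$, we have
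\[
g_L(o)-g_L(\eps e)=\int_{e^\perp}\min\{\eps,\ell(\xi)\}\,\mathrm{d}\xi,
\]
where $\ell(\xi)$ is the length of $L\cap(\xi+\mathbb{R}e)$. Dividing by $\eps$ and letting $\eps\to0$, we obtain the width of $L$ orthogonal to $e$. So $K$ and $H$ have the same widths, and again $DK=DH$.

Let $L\in\{K,H\}$, and let $\nu$ be the outward unit normal of $L$. By the divergence theorem, the distributional gradient of $g_L=\mathbf{1}_L*\mathbf{1}_{-L}$ is
\[
\nabla g_L(x)=-\int_{(L+x)\cap\bd L}\nu\,\mathrm{d}\mathcal{H}^1 .
\]
For $x\in\interior DL\setminus\{o\}$ the domain of integration is the arc joining the terminal points of the two chords with vector $x$. Since $\nu$ is the rotated unit tangent, the right-hand side is the vector $y_L(x)$ rotated by $\pi/2$. It follows that $y_K=y_H$ in a neighbourhood of $X$, wherever these functions are defined. This proves the lemma for $X=X_0\cup\bd DK$.

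Finally, let $o\in X$, and let $x\in\interior DK$ be close to $\bd DK$. Then $y:=y_K(x)$ is close to $o$, so $P_H(y)$ is a translate of $P_K(y)=P_K(x)$. In particular $P_H(y)$ has side vector $x$, and therefore it is $P_H(x)$.
\end{proof}

The conclusion of the lemma persists when either body is translated or reflected.

\section{Determination results for strictly convex $\Ccal^1$ bodies}

We abbreviate $z_K$, $h_K$, $m_K$, $f_K$ to $z$, $h$, $m$, $f$. The next lemma is an intermediate value argument, related to the capturing lemmas of \cite{BSV,AB07}. It will serve both to find a common arc and to extend it.

\begin{lemma}\label{slide}
Let $s<b<s+\pi$, and assume that $m(b)=o$ and $f(s)>0$. If $p\in\bd K$ is equal to or sufficiently close to $z(b+\pi)$, then for some $r\in(s,b)$ the points $p$, $z(s)$, $z(r)$ are consecutive vertices of a parallelogram inscribed in $K$.
\end{lemma}

\begin{proof}
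Consider the arc $\gamma(r):=p+z(r)-z(s)$, $s\le r\le b$, first for $p=z(b+\pi)=-z(b)$. It leaves $p$ in the direction $u'(s)$. The scalar product of this direction with the outward normal $-u(b)$ at $p$ is $-\sin(b-s)<0$. Since $K$ is $\Ccal^1$, the arc enters $\interior K$. Its endpoint $\gamma(b)=-z(s)$ lies outside $K$, because
\[
\sprod{\gamma(b)}{u(s+\pi)}=h(s)>h(s+\pi).
\]
Both strict inequalities survive a small displacement of $p$ along $\bd K$. Hence $\gamma(r)\in\bd K$ for some $r\in(s,b)$, and this point is the fourth vertex.
\end{proof}

We now come to the main step.

\begin{lemma}\label{common}
Assume that $m$ is not constant. Then, after a translation or a reflection of $H$, we have $m_H=m$ on an interval $[\alpha,d]$ on which $m$ is not constant.
\end{lemma}

\begin{proof}
We first choose the interval. Rotating the axes, we may assume that the second coordinate $m_2$ of $m$ is not constant. By periodicity there are $\alpha<d$ in $(-\pi/2,\pi/2)$ with $m_2(\alpha)\ne m_2(d)$. Replace $d$ by the first point after $\alpha$ at which $m_2$ takes the value $m_2(d)$, and move the origin to $m(d)$. By \eqref{mf}, $f(d)=0$ and
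\[
\left(\frac{f(s)}{\cos s}\right)'=\frac{m_2(s)}{\cos^2s}\ne0\qquad(\alpha\le s<d).
\]
So $f$ has no zero in $[\alpha,d)$. Adding $\pi$ to $\alpha$ and $d$ if necessary, we have $f>0$ on $[\alpha,d)$.

Put $p:=z(d+\pi)$ and $x_s:=z(s)-p$. Since $x_d\in\bd DK$, we may move $\alpha$ towards $d$ so that $x_s\in U$ for all $s\in[\alpha,d]$. As $f(\alpha)>0$, we still have $m(\alpha)\ne o=m(d)$.

By Lemma~\ref{slide}, for each $s\in[\alpha,d)$ we have $x_s\in\interior DK\setminus\{o\}$, and $P_K(x_s)$ has a diagonal $[p,z(r(s))]$ with
\[
s<r(s)<d.
\]
The function $r$ is continuous, because $z(r(s))=2c_K(x_s)-p$. By Lemma~\ref{data}, for both $L=K$ and $L=H$ the parallelogram $P_L(x_s)$ has a diagonal with vector $x_{r(s)}$. This diagonal is a chord of $L$, and its midpoint is $c_L(x_s)$. Therefore \eqref{mid}, together with $y_H(x_{r(s)})=y_K(x_{r(s)})$, gives
\begin{equation}\label{key}
c_L(x_s)=c_L(x_{r(s)})+\tfrac12\sigma_L\,y_K(x_{r(s)}),\qquad \sigma_L\in\{-1,1\}.
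\end{equation}
The three vectors in \eqref{key} are continuous in $s$, and $y_K(x_{r(s)})\ne o$. Hence $\sigma_L$ does not depend on $s\in[\alpha,d)$. Replacing $H$ by $-H$ reverses $\sigma_H$, so we may assume that $\sigma_H=\sigma_K$. Then the function $v(s):=c_H(x_s)-c_K(x_s)$, which is continuous on $[\alpha,d]$, satisfies
\[
v(s)=v(r(s))=v(r(r(s)))=\cdots .
\]
The increasing sequence $s,r(s),r(r(s)),\dots$ tends to $d$, since a smaller limit would be a fixed point of $r$. Thus $v(s)=v(d)$ for all $s$.

After translating $H$ by $-v(d)$ we have $P_H(x_s)=P_K(x_s)$, and in particular $z(s)\in\bd H$, for all $s\in[\alpha,d)$. The assertion follows from \eqref{arc} and continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $m$ is not constant, take $H$ and $\alpha$ as in Lemma~\ref{common}. If $m$ is constant, put $\alpha:=0$ and translate $H$ so that $m_H(0)=m(0)$. By \eqref{zm} and periodicity, it suffices to prove that $m_H=m$ on $[\alpha,\infty)$.

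Suppose that this fails, and let $b\ge\alpha$ be the largest number such that $m_H=m$ on $[\alpha,b]$. Then $z_H=z$ on $[\alpha,b]$ and on $[\alpha+\pi,b+\pi]$. Move the origin to $m(b)$. We show that, for some $\eps>0$, one of the arcs $z((b,b+\eps))$ and $z((b+\pi,b+\pi+\eps))$ lies in $\bd H$. By \eqref{arc} and periodicity, this contradicts the choice of $b$.

\emph{Case 1: $m=o$ in a right neighbourhood of $b$.} For $t>b$ close to $b$, the points $\pm z(b)$, $\pm z(t)$ are the vertices of a parallelogram $P$ inscribed in $K$. Its side vector $z(b)+z(t)$ is close to $2z(b)\in\bd DK$. By Lemma~\ref{data}, some translate $P+w$ is inscribed in $H$. One diagonal of $P+w$ is $[-z(b),z(b)]+w$. But $2z(b)\in\bd DH$, so $[-z(b),z(b)]$ is the only chord of $H$ with this vector. Hence $w=o$ and $z(t)\in\bd H$.

\emph{Case 2: $m$ is not constant in any right neighbourhood of $b$.} By the choice of $H$ and $\alpha$, $m$ is not constant on $[\alpha,b]$ either. So the maximal interval containing $b$ on which $m=o$ has the form $[a,b]$ with $\alpha<a\le b<a+\pi$. By \eqref{mf}, $f$ does not vanish identically in any left neighbourhood of $a$. Adding $\pi$ to $\alpha$, $a$ and $b$ if necessary, we may assume that $f(s)>0$ for values $s<a$ arbitrarily close to $a$. By \eqref{zm} and \eqref{X0},
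\[
z(a)-z(b+\pi)=\tfrac12\bigl(z_{DK}(a)+z_{DK}(b)\bigr)\in U.
\]
We can therefore fix $s\in(\alpha,a)$ with $b<s+\pi$, $f(s)>0$ and $z(s)-z(b+\pi)\in U$.

Let $p\in\bd K$ be close to $z(b+\pi)$, so that $x:=z(s)-p\in U$. By Lemma~\ref{slide}, $P_K(x)$ has the opposite sides $S:=[z(s),z(r)]$ and $S-x$, for some $r\in(s,b)$. By Lemma~\ref{data}, $P_H(x)=P_K(x)+w$ for some $w$. Thus $S+w$ and $S-x+w$ are chords of $H$. So is $S$, because $s,r\in[\alpha,b]$. Since $H$ has at most two chords with a given vector, $w=o$ or $w=x$. In the latter case $z(s)+x\in H$, which is impossible because $z(s)=z_H(s)$ and $\sprod{x}{u(s)}>0$. Hence $w=o$ and $p\in\bd H$, as required.
\end{proof}

\end{document}
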